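\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Conf}{Conf}

\title{Finiteness of equilibria and rigid translations of point vortices\\ for all but finitely many circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

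\begin{document}

\maketitle

\begin{abstract}
\noindent We study the finiteness problem for stationary configurations of $n$ point vortices with nonzero real circulations. For every $n$, we prove that only finitely many circulation vectors, up to a common factor, admit infinitely many equilibria, infinitely many rigidly translating configurations, or infinitely many vortex streets of a given velocity. Exceptional vectors do occur; for general $n$ they were previously confined only to a union of hypersurfaces. For collinear rotating configurations we prove finiteness with no exception. We also show that a continuous family of equilibria or of translating configurations has fewer than $\sqrt{2n}$ moduli, an order of growth which the Adler--Moser families attain.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Overview}

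Point vortices at distinct positions $z_1,\dots,z_n\in\C$, with nonzero real circulations $\G_1,\dots,\G_n$, move according to Helmholtz's equations
\[
2\pi\sqrt{-1}\,\frac{d\bar z_i}{dt}=\sum_{j\neq i}\frac{\G_j}{z_i-z_j}.
\]
A configuration which moves as a rigid body is at rest, translates, or rotates; see \cite{anstv} for a survey. The \emph{finiteness problem} asks whether, for given circulations, there are finitely many configurations of each kind up to similarity. It is the counterpart for vortices of Smale's sixth problem in celestial mechanics \cite{sma,ak}.

The basic results for arbitrary $n$ are due to O'Neil \cite{on87,on06}. Equilibria can exist only on the quadric $\sum_{i<j}\G_i\G_j=0$, and translating configurations only on the hyperplane $\sum_i\G_i=0$. For a general point of these loci he showed that there are $(n-2)!$ equilibria and $(n-1)!$ translating configurations, respectively. He also bounded the number of collinear rotating configurations by $n!/2$ for general circulations. His arguments leave out the hypersurfaces on which one of the two expressions above vanishes for a proper subset of the vortices. For four vortices the special circulations were treated by Hampton and Moeckel \cite{hm} and by Yu \cite{yu}. Recently Xue \cite{xue} proved the finiteness of rotating configurations for every $n$ and generic circulations.

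Some circulations have to be excluded. The roots of consecutive Adler--Moser polynomials \cite{am} give continuous families of equilibria with circulations $\pm1$, and there are similar translating families \cite{bart,kc}. Further families were constructed in \cite{lou,kwcc}, and periodic ones in \cite{hv}. These examples have very special circulations, whereas the hypersurfaces left out by O'Neil have dimension growing with $n$. As far as we know, no smaller set was known to contain all the exceptions for general $n$.

In this paper we prove that the set of exceptions is finite, up to a common factor, for every $n$ (Theorem \ref{thm:main}). This holds for equilibria, for translating configurations and for periodic vortex streets. The ratios of exceptional circulations are algebraic, so a single transcendental ratio $\G_i/\G_j$ guarantees finiteness. For collinear rotating configurations there are no exceptions (Theorem \ref{thm:collinear}). Finally, we bound the size of a family when one exists: a family of equilibria with $d$ complex moduli needs at least $(d+2)(d+3)/2$ vortices (Theorem \ref{thm:dim}). The Adler--Moser families use $(d+2)^2$.

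As in \cite{on87,hm,ak,yu}, the proof starts from an algebraic curve of solutions and studies its degenerations, each of which imposes equations on the circulations. The new step is to use all the degenerations together. Since a principal divisor has degree zero, the clusters which form along a curve of equilibria are the blocks of a weighted design, in which every pair of vortices is covered equally often. Each block imposes a quadratic equation of Lorentzian signature, and a sum of squares shows that these equations allow no infinitesimal deformation of the circulations other than rescaling.

The bound on the number of moduli has an independent proof, by means of residueless differentials on $\PP^1$. The inequality behind it is a form of Barbosa's lower bound for the area of minimal two-spheres \cite{barb}, in the coordinates used by Fern\'andez \cite{fer}. We give a short direct proof using Schur's Pfaffian.

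\subsection*{Organization of the paper}

In Section \ref{sec:setup} we define the varieties of stationary configurations and recall the classical continuous families.

In Section \ref{sec:curves} we show that a curve of configurations forces a combinatorial balancing condition on the circulations.

In Section \ref{sec:rigid} we prove that balanced circulations are infinitesimally rigid.

In Section \ref{sec:dim} we bound the kernel of the linearized equations.

In Section \ref{sec:main} we state and prove the main result. We then treat collinear rotation and small numbers of vortices.

\subsection*{Further developments}

Our method reduces the list of candidates for exceptional circulations to a finite computation for each $n$, but it does not determine which candidates are exceptional. In particular, we do not know whether all exceptional ratios are rational. The smallest $n$ with infinitely many translating configurations is $6$ (Proposition \ref{prop:small}). For equilibria we only show that it lies between $6$ and $9$.

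Rotating configurations which are not collinear satisfy equations involving both $z_i$ and $\bar z_i$, and they are not covered here. It would be interesting to know whether they too have finitely many exceptions for each $n$.

\subsection*{Notation and conventions}

\begin{itemize}
\item We fix $n\ge2$ and write $[n]=\{1,\dots,n\}$. Circulation vectors $\G=(\G_1,\dots,\G_n)$ have nonzero real entries.
\item $\Conf_n(X)$ is the set of $n$-tuples of distinct points of $X$, and $z_{ij}=z_i-z_j$.
\item For $S\subset[n]$ and $y\in\C^n$ we put
\[
T_S(y)=\sum_{i\in S}y_i,\qquad N_S(y)=\sum_{i\in S}y_i^2,\qquad L_S(y)=\sum_{\substack{i,j\in S\\ i<j}}y_iy_j,
\]
so that $2L_S=T_S^2-N_S$. An omitted argument is $\G$, and an omitted subscript is $[n]$.
\item A subset \emph{separates} $i$ and $j$ if it contains exactly one of them.
\item Varieties and their dimensions are complex.
\end{itemize}

\section{Stationary configurations of point vortices}\label{sec:setup}

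\subsection{The equations}

For $z\in\Conf_n(\C)$ let
\[
F_i(z)=\sum_{j\ne i}\frac{\G_j}{z_{ij}}.
\]
The configuration is an \emph{equilibrium} if all $F_i$ vanish, and it is \emph{translating} if all $F_i$ have the same nonzero value. Under $z\mapsto az+b$ each $F_i$ is divided by $a$. The similarity classes of these configurations are therefore the points of the affine varieties
\begin{align*}
\cE(\G)&=\{z\in\Conf_n(\C): z_1=0,\ z_2=1,\ F_1=\dots=F_n=0\},\\
\cT(\G)&=\{z\in\Conf_n(\C): z_1=0,\ F_1=\dots=F_n=1\}.
\end{align*}

A configuration is \emph{rotating} if $F_i=\omega(\bar z_i-\bar c)$ for all $i$, with $\omega\in\R\setminus\{0\}$ and $c\in\C$. If it is collinear, we may assume that the $z_i$ are real, and then $c$ is real as well. The map $z\mapsto\pm\sqrt{\omega}\,(z-c)$ sends it to a pair of points of
\[
\cC(\G)=\{z\in\Conf_n(\C):F_i=z_i\text{ for all }i\}.
\]

If every vortex is repeated with period $\pi$, then $1/z_{ij}$ is replaced by $\cot z_{ij}$ in Helmholtz's equations. A \emph{vortex street} is a periodic configuration in which all vortices have the same velocity, possibly zero. In the variables $u_i=\exp(2\sqrt{-1}\,z_i)$, the streets of a given velocity, up to translation, form the affine variety
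\[
\cP(\G,V)=\Bigl\{u\in\Conf_n(\C^*):u_1=1,\ \sum_{j\ne i}\G_j\frac{u_i+u_j}{u_i-u_j}=V\text{ for all }i\Bigr\},\qquad V\in\C.
\]

Pairing the terms $(i,j)$ and $(j,i)$ gives, for any $S\subset[n]$ and any $c$,
\begin{align}
\sum_{i\in S}\G_iF_i&=\sum_{i\in S,\,j\notin S}\frac{\G_i\G_j}{z_{ij}},\label{eq:force}\\
\sum_{i\in S}\G_i(z_i-c)F_i&=L_S+\sum_{i\in S,\,j\notin S}\G_i\G_j\frac{z_i-c}{z_{ij}}.\label{eq:virial}
\end{align}
Taking $S=[n]$ shows that $L=0$ if $\cE(\G)$ is nonempty, and that $T=0$ if $\cT(\G)$ is nonempty.

We use B\'ezout's theorem in the following form \cite[Example 12.3.1]{ful}: the number of isolated common zeros of $r$ polynomials in affine or projective $r$-space, of degrees at most $d_1,\dots,d_r\ge1$, is at most $d_1\cdots d_r$. The next lemma is O'Neil's argument \cite{on06}.

\begin{lemma}\label{lem:bezout}
The varieties $\cE(\G)$, $\cT(\G)$ and $\cC(\G)$ have at most $(n-2)!$, $(n-1)!$ and $n!$ isolated points, respectively.
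\end{lemma}
\begin{proof}
By Vandermonde's determinant, a system $\Phi_1=\dots=\Phi_n=0$ on $\Conf_n(\C)$ is equivalent to $\sum_i\G_iz_i^k\Phi_i=0$ for $0\le k\le n-1$. The expression
\[
\sum_i\G_iz_i^kF_i=\sum_{i<j}\G_i\G_j\frac{z_i^k-z_j^k}{z_i-z_j}
\]
is a polynomial of degree at most $k-1$. Take $\Phi_i=F_i$, $F_i-1$ and $F_i-z_i$ in turn, and discard the equations $L=0$ and $T=0$, which do not involve $z$. This leaves $r$ equations of degrees at most $1,2,\dots,r$ in $r$ unknowns, where $r=n-2$, $n-1$ and $n$, respectively.
\end{proof}

\subsection{Continuous families}

The following examples are classical \cite{am,bart,kc}. We include the verification because they show how far our results can be improved.

\begin{proposition}\label{prop:examples}
\begin{itemize}
\item[(i)] For every $k\ge2$ there is $\G\in\{\pm1\}^{k^2}$ with $\dim\cE(\G)\ge k-2$.
\item[(ii)] The variety $\cT(1,1,1,-1,-1,-1)$ is infinite.
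\end{itemize}
\end{proposition}
\begin{proof}
(i) For circulations $\pm1$ put $\psi(x)=\prod_i(x-z_i)^{\G_i}$. The configuration is an equilibrium exactly when, for every $i$, the function $\psi$ is a constant multiple of $t^{\G_i}(1+O(t^2))$ in the coordinate $t=x-z_i$. In that case $\psi^2dx$ has no residues, so it has a rational primitive $\rho$. Put $\widehat\psi=(\rho+c)/\psi$ for general $c\in\C$.

The function $\widehat\psi$ is regular and nonzero at the poles of $\psi$. At a zero of $\psi$, the function $\rho+c$ is a nonzero constant plus $O(t^3)$, so $\widehat\psi$ has a simple pole of the required form. At a zero $a$ of $\rho+c$ we have $\rho+c=\psi(a)^2t+\psi(a)\psi'(a)t^2+O(t^3)$, whence $\widehat\psi=\psi(a)t(1+O(t^2))$. Thus $\widehat\psi$ defines an equilibrium.

If $\psi$ grows like $x^k$ with $k\ge1$, then $\widehat\psi$ grows like $x^{k+1}$. The functions $\widehat\psi$ and $1/\psi$ have constant Wronskian, so $1/\psi$ spans the solutions of $f''=(\widehat\psi''/\widehat\psi)f$ which decay at infinity. Hence the new configuration determines the old one, and each step adds one parameter. Starting from $\psi=x-a$ we obtain a $k$-dimensional family with $T=k$. It has $n=N=T^2=k^2$ vortices, and similarities account for at most two parameters.

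(ii) For $c\ne0,-1$ the polynomials $p=(x-1)^3+1+c$ and $q=x^3+c$ have six distinct roots, and
\[
p''q-2p'q'+pq''+2(p'q-pq')=0.
\]
Give the roots of $p$ circulation $1$ and the roots of $q$ circulation $-1$. Evaluating the identity at these roots gives $F_i=-1$ for all $i$. The roots of $q$ have sum zero, so different values of $c$ do not give translates of one another. Now replace $z$ by $-z$.
\end{proof}

\section{Curves of configurations}\label{sec:curves}

\subsection{Clusters}

An infinite affine variety contains an irreducible curve. Suppose that one of $\cE(\G)$, $\cT(\G)$, $\cC(\G)$ is infinite, and let $Y$ be the smooth projective model of such a curve. The coordinates $z_i$ are then pairwise distinct rational functions on $Y$, not all constant.

For $p\in Y$ put $v_{ij}(p)=\ord_pz_{ij}$, with $v_{ii}(p)=\infty$. For $m\in\Z$, the condition $v_{ij}(p)\ge m$ defines an equivalence relation on $[n]$, which we denote by $\sim_{p,m}$. Its classes are the \emph{clusters of level $m$ at $p$}. For $i\ne j$ we have
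\begin{gather}
v_{ij}(p)=\#\{m\ge1:i\sim_{p,m}j\}-\#\{m\le0:i\not\sim_{p,m}j\},\label{eq:levels}\\
\sum_{p\in Y}v_{ij}(p)=0.\label{eq:degree}
\end{gather}

\begin{lemma}\label{lem:cluster}
Let $S$ be a cluster of level $m$ at $p$, and let $c=\sum_{i\in S}a_iz_i$, where the constants $a_i$ have sum $1$. Then:
\begin{itemize}
\item[(i)] $\ord_p(z_i-c)\ge m$ for all $i\in S$;
\item[(ii)] $\ord_p\bigl(\sum_{i\in S}\G_iF_i\bigr)\ge1-m$;
\item[(iii)] the function $\sum_{i\in S}\G_i(z_i-c)F_i$ is regular at $p$, with value $L_S$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from $z_i-c=\sum_{j\in S}a_jz_{ij}$. If $i\in S$ and $j\notin S$, then $v_{ij}(p)\le m-1$. Parts (ii) and (iii) therefore follow from \eqref{eq:force} and \eqref{eq:virial}.
\end{proof}

\subsection{The balancing conditions}

\begin{definition}\label{def:balanced}
A subset $S\subset[n]$ is \emph{null} if $|S|\ge2$ and $L_S=0$. A nonempty subset $B\subset[n]$ is \emph{neutral} if $T_B=0$.

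The vector $\G$ is \emph{balanced of type I} if there are numbers $w_S\ge0$, indexed by the null subsets $S\ne[n]$, such that
\begin{equation}\label{eq:typeI}
\sum_{S\ni i,j}w_S=1\qquad\text{for all }i\ne j.
\end{equation}

It is \emph{balanced of type II} if there are numbers $w_S\ge0$ indexed by the null subsets, and a nonempty family $\cB$ of nonempty proper subsets of $[n]$ with weights $c_B>0$, such that
\begin{equation}\label{eq:typeII}
\sum_{S\ni i,j}w_S=\sum_{\substack{B\in\cB\\ B\text{ separates }i,j}}c_B\qquad\text{for all }i\ne j,
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(a)] every member of $\cB$ is neutral;
\item[(b)] $[n]$ is neutral, $\cB$ has members which are not neutral, and $T_B$ takes the same value on all of these.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:E}
If $\cE(\G)$ is infinite, then $\G$ is balanced of type I.
\end{proposition}
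\begin{proof}
All $F_i$ vanish on $Y$. By Lemma \ref{lem:cluster}(iii), every cluster with at least two elements is null. Put $\mu(p)=\min_{i\ne j}v_{ij}(p)$, so that the clusters of level $m>\mu(p)$ at $p$ are proper subsets of $[n]$.

For $|S|\ge2$, let $W_S$ be the number of pairs $(p,m)$ such that $m>\mu(p)$ and $S$ is a cluster of level $m$ at $p$. This number is finite. By \eqref{eq:degree},
\[
\sum_{S\ni i,j}W_S=\sum_{p\in Y}\bigl(v_{ij}(p)-\mu(p)\bigr)=-\sum_{p\in Y}\mu(p)=:D,
\]
which does not depend on $i$ and $j$. We have $\mu(p)\le v_{12}(p)=0$ for all $p$. The inequality is strict at a pole of a nonconstant $z_i$, because $z_1=0$. Hence $D>0$, and we take $w_S=W_S/D$.
\end{proof}

\begin{proposition}\label{prop:T}
If $\cT(\G)$ is infinite, then $\G$ is balanced of type II, with alternative (a).
\end{proposition}
\begin{proof}
Now $F_i=1$ on $Y$. By parts (i) and (iii) of Lemma \ref{lem:cluster}, a cluster of level $m\ge1$ with at least two elements is null. By part (ii), a cluster of level $m\le0$ is neutral.

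For $|S|\ge2$, let $w_S$ be the number of pairs $(p,m)$ with $m\ge1$ for which $S$ is a cluster. For $B\ne[n]$, let $c_B$ be half the number of pairs $(p,m)$ with $m\le0$ for which $B$ is a cluster, and let $\cB$ consist of the sets with $c_B>0$. This family is nonempty because some $z_i$ has a pole. If $i\not\sim_{p,m}j$, then exactly two clusters of level $m$ at $p$ separate $i$ and $j$. Summing \eqref{eq:levels} over $p$ and using \eqref{eq:degree} gives \eqref{eq:typeII}.
\end{proof}

\begin{proposition}\label{prop:P}
If $\cP(\G,V)$ is infinite for some $V\in\C$, then $\G$ is balanced of type II.
\end{proposition}
\begin{proof}
Let $Y$ be the smooth projective model of an irreducible curve in $\cP(\G,V)$. Fix $p\in Y$ and put $e_i=\ord_pu_i$. For $m\ge1$, the condition $\ord_p(u_i/u_j-1)\ge m$ defines an equivalence relation $\approx_{p,m}$ on $[n]$. Distinguishing the cases $e_i=e_j$ and $e_i\ne e_j$, we find
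\begin{equation}\label{eq:levelsP}
\ord_p\frac{(u_i-u_j)^2}{u_iu_j}=2\,\#\{m\ge1:i\approx_{p,m}j\}-|e_i-e_j|.
\end{equation}
The number $|e_i-e_j|$ counts the $m\in\Z$ for which $B_{p,m}=\{l:e_l\ge m\}$ separates $i$ and $j$.

Let $S$ be a class of $\approx_{p,m}$ and let $l\in S$. Multiply the $i$-th equation of $\cP(\G,V)$ by $\G_i(u_i/u_l-1)$ and sum over $i\in S$. The result is
\[
\sum_{\substack{i,j\in S\\ i<j}}\G_i\G_j\frac{u_i+u_j}{u_l}
+\sum_{i\in S,\,j\notin S}\G_i\G_j\Bigl(\frac{u_i}{u_l}-1\Bigr)\Bigl(1+\frac{2}{u_i/u_j-1}\Bigr)
=V\sum_{i\in S}\G_i\Bigl(\frac{u_i}{u_l}-1\Bigr).
\]
The first sum has value $2L_S$ at $p$, and the other two vanish there. So $S$ is null if $|S|\ge2$.

Next, multiply the $i$-th equation by $\G_i$. Summing over all $i$ gives $VT=0$. Summing over $B=B_{p,m}$ and evaluating at $p$ gives
\begin{equation}\label{eq:cut}
-T_B(T-T_B)=VT_B.
\end{equation}

Let $\cB$ consist of the sets $B_{p,m}$ other than $\emptyset$ and $[n]$, each weighted by the number of times it occurs. This family is nonempty because $u_1=1$ and some $u_i$ is not constant. For $|S|\ge2$, let $w_S$ be twice the number of times $S$ occurs as a class. The sum of \eqref{eq:levelsP} over $p$ is then \eqref{eq:typeII}.

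If $V\ne0$, then $T=0$, and \eqref{eq:cut} gives $T_B\in\{0,V\}$. So (a) or (b) holds. If $V=0$, then each $B\in\cB$ or its complement is neutral. A set and its complement separate the same pairs, so we obtain (a) by passing to complements where necessary.
\end{proof}

\section{Rigidity of balanced circulations}\label{sec:rigid}

\subsection{Tangent vectors to a null cone}

The form $L_S(y)$ has signature $(1,|S|-1)$ on $\R^S$, so it is negative semidefinite on each tangent hyperplane of its null cone. We need the exact formula. For $y\in\R^n$ write
\[
\Delta_{ij}(y)=(\G_iy_j-\G_jy_i)^2\ge0.
\]

\begin{lemma}\label{lem:lorentz}
Let $S$ be null, and suppose that the differential of $L_S(\cdot)$ at $\G$ vanishes on $y\in\R^n$. Then
\[
2L_S(y)=-\frac1{N_S}\sum_{\substack{i,j\in S\\ i<j}}\Delta_{ij}(y).
\]
\end{lemma}
\begin{proof}
The hypotheses say that $T_S^2=N_S>0$ and $T_S\cdot T_S(y)=\sum_{i\in S}\G_iy_i$. Hence
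\[
2L_S(y)=T_S(y)^2-N_S(y)=\frac{\bigl(\sum_{i\in S}\G_iy_i\bigr)^2-N_S\cdot N_S(y)}{N_S},
\]
and the claim is Lagrange's identity.
\end{proof}

\subsection{The rank of the equations}

Let $\mathcal F_n$ be the set of the following polynomials in $y$:
\[
L_S(y)\quad(S\subset[n]),\qquad T_B(y)-T_{B'}(y)\quad(B,B'\subset[n]).
\]
They are homogeneous of degree at most two and have integer coefficients. The set $\mathcal F_n$ depends only on $n$, contains every $T_B(y)$, and has at most $2^{2n+1}$ elements.

\begin{proposition}\label{prop:rigid}
If $\G$ is balanced of either type, then there are $n-1$ polynomials in $\mathcal F_n$ which vanish at $\G$ and have linearly independent differentials there.
\end{proposition}
\begin{proof}
Let $K\subset\R^n$ be the common kernel of the differentials at $\G$ of all members of $\mathcal F_n$ which vanish at $\G$. By homogeneity $\G\in K$. It suffices to show that every $y\in K$ is a multiple of $\G$.

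\emph{Type I.} Multiplying \eqref{eq:typeI} by $y_iy_j$ and summing over $i<j$ gives the polynomial identity
\begin{equation}\label{eq:sumL}
\sum_Sw_SL_S(y)=L(y).
\end{equation}
In particular, $[n]$ is null. For $y\in K$ we can apply Lemma \ref{lem:lorentz} to every term of \eqref{eq:sumL}, which yields
\[
\sum_{i<j}\Bigl(\sum_{S\ni i,j}\frac{w_S}{N_S}-\frac1N\Bigr)\Delta_{ij}(y)=0.
\]
The sets $S$ are proper and the circulations are real and nonzero, so $0<N_S<N$. By \eqref{eq:typeI}, each expression in parentheses is strictly positive. Thus all $\Delta_{ij}(y)$ vanish, and $y$ is a multiple of $\G$.

\emph{Type II.} Let $y\in K$. Then $T_B(y)=0$ for every neutral $B$. In alternative (b), $T_B(y)$ takes a common value on the remaining members of $\cB$, and we can make this value zero by subtracting a multiple of $\G$ from $y$. So in both alternatives we may assume that $T_B(y)=0$ for all $B\in\cB$. Multiplying \eqref{eq:typeII} by $y_iy_j$ and summing over $i<j$ gives
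\[
\sum_Sw_SL_S(y)=\sum_{B\in\cB}c_B\,T_B(y)\,T_{[n]\setminus B}(y)=0.
\]
By Lemma \ref{lem:lorentz}, $\Delta_{ij}(y)=0$ whenever $i$ and $j$ lie in a common set $S$ with $w_S>0$. Fix $B\in\cB$. By \eqref{eq:typeII}, this applies to all $i\in B$ and $j\notin B$. Since $B$ and its complement are nonempty, all the ratios $y_i/\G_i$ are equal.
\end{proof}

\section{Residueless differentials and the dimension of a family}\label{sec:dim}

\subsection{A Pfaffian inequality}

Let $x_1,\dots,x_m\in\PP^1$ be distinct points. At each $x_l$ fix a local coordinate $t$ and a constant $\lambda_l\in\C$. Let $\mathcal K$ be the vector space of rational functions which are regular away from these points and have at each $x_l$ an expansion
\begin{equation}\label{eq:expansion}
f=a_l(f)\,\bigl(t^{-1}+\lambda_lt\bigr)+b_l(f)+O(t^2),\qquad a_l(f),b_l(f)\in\C.
\end{equation}
The space $\mathcal K$ contains the constants.

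\begin{lemma}\label{lem:pfaffian}
If $\dim\mathcal K=k+1$, then $k(k+1)\le2m$.
\end{lemma}
\begin{proof}
For $f,g\in\mathcal K$, the expansion \eqref{eq:expansion} gives at $x_l$
\begin{equation}\label{eq:wronskian}
f\,dg-g\,df=\Bigl(\frac{a_l(f)b_l(g)-a_l(g)b_l(f)}{t^2}+O(1)\Bigr)dt.
\end{equation}
So this differential is residueless and has a rational primitive.

Choose a point $x_0$ different from $x_1,\dots,x_m$, with local coordinate $s$. Choose a basis $f_0=1,f_1,\dots,f_k$ of $\mathcal K$ with $f_i=s^{\nu_i}(1+O(s))$ and $0=\nu_0<\nu_1<\dots<\nu_k$. Let $\tau_{ij}$ be the primitive of $f_i\,df_j-f_j\,df_i$ which vanishes at $x_0$. The matrix $(\tau_{ij})$ is skew-symmetric, and
\[
\tau_{ij}=\frac{\nu_j-\nu_i}{\nu_j+\nu_i}\,s^{\nu_i+\nu_j}(1+O(s)),\qquad i\ne j.
\]
Let $I$ be whichever of $\{1,\dots,k\}$ and $\{0,\dots,k\}$ has even size, and put $P=\Pf(\tau_{ij})_{i,j\in I}$. Schur's identity \cite{sch} states that
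\[
\Pf\Bigl(\frac{\nu_j-\nu_i}{\nu_j+\nu_i}\Bigr)_{i,j\in I}=\prod_{\substack{i,j\in I\\ i<j}}\frac{\nu_j-\nu_i}{\nu_j+\nu_i},
\]
with diagonal entries read as zero. The product is nonzero. Therefore $P$ is a nonzero rational function with a zero of order $\nu_1+\dots+\nu_k\ge k(k+1)/2$ at $x_0$.

The poles of $P$ lie among $x_1,\dots,x_m$. Regard $(\tau_{ij})_{i,j\in I}$ as an element of $\bigwedge^2\C^I$. Near $x_l$ it has the form $\rho/t+h$, where $h$ is regular and, by \eqref{eq:wronskian}, $\rho$ is decomposable. Since $\rho\wedge\rho=0$, every exterior power of $\rho/t+h$ has at most a simple pole, and so does $P$. Thus $P$ has degree at most $m$, which proves the inequality.
\end{proof}

\subsection{The linearized equations}

\begin{theorem}\label{thm:dim}
Let $\kappa$ be the dimension of the kernel of the Jacobian matrix of $(F_1,\dots,F_n)$ at $z\in\Conf_n(\C)$.
\begin{itemize}
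\item[(i)] If $z$ is an equilibrium, then $\kappa(\kappa+1)\le2n$. Every component of $\cE(\G)$ has dimension $d$ satisfying $(d+2)(d+3)\le2n$.
\item[(ii)] If $z$ is translating, then $(\kappa+1)(\kappa+2)\le2n+2$. Every component of $\cT(\G)$ has dimension $d$ satisfying $(d+2)(d+3)\le2n+2$.
\end{itemize}
\end{theorem}
\begin{proof}
A vector $\xi\in\C^n$ lies in the kernel if and only if
\[
\sum_{j\ne i}\frac{\G_j(\xi_i-\xi_j)}{z_{ij}^2}=0\qquad\text{for all }i.
\]
Put $\lambda_i=-\G_i^{-1}\sum_{j\ne i}\G_jz_{ij}^{-2}$ and $\beta_\xi(x)=\sum_j\G_j\xi_j/(x-z_j)$. In the coordinate $t=x-z_i$, the coefficient of $t$ in $\beta_\xi$ is $-\sum_{j\ne i}\G_j\xi_jz_{ij}^{-2}$. For $\xi$ in the kernel this equals $\lambda_i\G_i\xi_i$, so $\beta_\xi$ satisfies \eqref{eq:expansion} at every $z_i$. These functions and the constants span a space of dimension $\kappa+1$. Lemma \ref{lem:pfaffian} gives the first inequality in (i).

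Suppose now that $F_i(z)=V\ne0$ for all $i$. Differentiating the identity $\sum_i\G_iz_iF_i=L$ along a vector $\xi$ in the kernel gives $\sum_i\G_i\xi_i=0$. So $\beta_\xi=O(x^{-2})$ at infinity. Consider also
\[
h(x)=x\Bigl(\sum_j\frac{\G_j}{x-z_j}-V\Bigr).
\]
At $z_i$ it has the expansion $z_i\G_i(t^{-1}+\lambda_it)+\G_i+O(t^2)$. At infinity it has a simple pole, so it satisfies \eqref{eq:expansion} in the coordinate $1/x$ for a unique constant $\lambda_\infty$. The functions $1$, $h$ and $\beta_\xi$ thus satisfy \eqref{eq:expansion} at the $n+1$ points $z_1,\dots,z_n,\infty$, and they span a space of dimension $\kappa+2$. Lemma \ref{lem:pfaffian} gives the first inequality in (ii).

Finally, the group of maps $z\mapsto az+b$ acts freely on $\Conf_n(\C)$. Hence $\kappa\ge d+2$ on a $d$-dimensional component of $\cE(\G)$. Using only translations, we get $\kappa\ge d+1$ on a $d$-dimensional component of $\cT(\G)$.
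\end{proof}

\begin{remark}
In both cases $d<\sqrt{2n}$. By Proposition \ref{prop:examples}, there are families of equilibria with $d\ge\sqrt n-2$ whenever $n$ is a square.
\end{remark}

\section{Finiteness}\label{sec:main}

\subsection{Main result}

Call $\G$ \emph{exceptional} if $\cE(\G)$ is infinite, or $\cT(\G)$ is infinite, or $\cP(\G,V)$ is infinite for some $V\in\C$. This property does not change when $\G$ is multiplied by a nonzero real number.

\begin{theorem}\label{thm:main}
For every $n$ there are only finitely many exceptional circulation vectors up to a common factor. Their number is less than $4^{n^2}$. If $\G$ is exceptional, then the ratios $\G_i/\G_j$ generate a number field of degree at most $2^{n-1}$.

Every other circulation vector has, up to similarity, at most $(n-2)!$ equilibria and at most $(n-1)!$ translating configurations. Up to translation, it has finitely many vortex streets of each velocity.
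\end{theorem}
\begin{proof}
An exceptional vector $\G$ is balanced by Propositions \ref{prop:E}, \ref{prop:T} and \ref{prop:P}. By Proposition \ref{prop:rigid}, the point $[\G]\in\PP^{n-1}(\C)$ is then an isolated common zero of $n-1$ members of $\mathcal F_n$.

There are at most $2^{(2n+1)(n-1)}$ choices of these polynomials. By B\'ezout's theorem, each choice has at most $2^{n-1}$ isolated zeros. The product of these two numbers is $4^{n^2-1}$. The polynomials have rational coefficients, so the automorphisms of $\C$ permute the isolated zeros of each system. Hence $[\G]$ has at most $2^{n-1}$ conjugates, which proves the assertion about the ratios. The bounds for the remaining vectors are given by Lemma \ref{lem:bezout}.
\end{proof}

\begin{remark}
Condition \eqref{eq:typeI} also gives tests which are easy to apply. Suppose that $\cE(\G)$ is infinite.

First, there are at least $n$ proper null subsets. This is the usual proof of Fisher's inequality for designs. Put $r_i=\sum_{S\ni i}w_S$. From $\sum_{S\ni i}w_S(|S|-1)=n-1$ we get $r_i>1$. The matrix $\sum_Sw_S\mathbf 1_S\mathbf 1_S^{\mathsf T}$ is the sum of the all-ones matrix and $\operatorname{diag}(r_i-1)$. It is therefore positive definite, and so it has at least $n$ nonzero summands.

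Second, there are at least two vortices of each sign. Indeed, \eqref{eq:typeI} and the equalities $N_S=T_S^2$ and $N=T^2$ give
\[
\sum_{S\ni i}w_S(T_S-\G_i)=T-\G_i,\qquad \sum_{S\ni i}w_S(T_S^2-\G_i^2)=T^2-\G_i^2.
\]
It follows that $\sum_{S\ni i}w_S(T_S-\G_i)(T-T_S)=0$. Since $|\G_i|<|T_S|<|T|$, the numbers $T_S$ in this sum take both signs. A null set $S$ contains at least two vortices with the sign of $T_S$, because $|T_S|>|\G_j|$ for all $j\in S$.
\end{remark}

\subsection{Collinear rotating configurations}

The proof of the next theorem takes residues of the differential of the energy along a curve of solutions, a device also used in \cite{xue}. In the collinear case the residue turns out to have a definite sign.

\begin{theorem}\label{thm:collinear}
For every $n$ and every circulation vector $\G$, the variety $\cC(\G)$ is finite. There are at most $n!/2$ collinear rotating configurations up to similarity.
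\end{theorem}
\begin{proof}
Suppose that $\cC(\G)$ is infinite, and let $Y$ be as in Section \ref{sec:curves}. On $Y$ we have $F_i=z_i$, so $\sum_i\G_iz_i^2=L$ is constant by \eqref{eq:virial}. Therefore
\[
\sum_{i<j}\G_i\G_j\frac{dz_{ij}}{z_{ij}}=\sum_i\G_iF_i\,dz_i=\sum_i\G_iz_i\,dz_i=0.
\]
Let $p\in Y$ be a pole of some $z_l$. Taking the residue at $p$ and using \eqref{eq:levels}, we obtain
\begin{equation}\label{eq:residue}
0=\sum_{m\ge1}\sum_SL_S-\sum_{m\le0}\sum_{\{B,B'\}}T_BT_{B'}.
\end{equation}
Here $S$ runs over the clusters of level $m$ at $p$, and $\{B,B'\}$ over the pairs of distinct clusters of level $m$ at $p$.

Let $m\le0$. The indices $i$ with $\ord_pz_i\ge m$ form at most one cluster of level $m$. Let $B$ be any other cluster of this level, and let $i\in B$. The function $\sum_{j\in B}\G_jz_j$ vanishes at $p$ by Lemma \ref{lem:cluster}(ii), and it differs from $T_Bz_i$ by a function of order at least $m$. As $\ord_pz_i<m$, this forces $T_B=0$. So the second double sum in \eqref{eq:residue} is zero.

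Let $S$ be a cluster of level $m\ge1$. If $T_S\ne0$, apply Lemma \ref{lem:cluster} with $c=T_S^{-1}\sum_{i\in S}\G_iz_i$. It shows that $L_S$ is the value at $p$ of
\[
\sum_{i\in S}\G_i(z_i-c)z_i=\sum_{i\in S}\G_i(z_i-c)^2,
\]
which is zero. If $T_S=0$, then $L_S=-N_S/2<0$. By \eqref{eq:residue}, no cluster of positive level at $p$ is neutral.

Now let $S$ be the cluster of level $1$ which contains $l$. By Lemma \ref{lem:cluster}(ii), the function $\sum_{j\in S}\G_jz_j$ is regular at $p$, and hence so is $T_Sz_l$. Since $z_l$ has a pole at $p$, the cluster $S$ is neutral. This is a contradiction.

Thus $\cC(\G)$ is finite, and it has at most $n!$ points by Lemma \ref{lem:bezout}. Each similarity class of collinear rotating configurations contains a pair $\pm z$ of them.
\end{proof}

\subsection{Small numbers of vortices}

\begin{proposition}\label{prop:small}
Let $n\le5$. Then $\cE(\G)$ and $\cT(\G)$ are finite for every $\G$. Moreover, every equilibrium is nondegenerate, in the sense that the kernel of the linearized equations consists of the infinitesimal similarities.
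\end{proposition}
\begin{proof}
For an equilibrium, Theorem \ref{thm:dim} gives $\kappa=2$ and $d=0$. The same theorem shows that $\cT(\G)$ is finite for $n\le4$.

Suppose that $n=5$ and $\cT(\G)$ is infinite. Then $T=0$, and Proposition \ref{prop:T} provides weights satisfying \eqref{eq:typeII} with all members of $\cB$ neutral. Their complements are neutral too, and no singleton is neutral. So we may assume that all members of $\cB$ are pairs.

Two neutral pairs cannot be disjoint, since the fifth circulation would vanish. Three neutral pairs cannot form a triangle, since the two circulations in a pair have opposite signs. Hence all members of $\cB$ contain a common index. After relabelling and rescaling, $\G_1=1$ and $\cB=\{\{1,a\}:a\in A\}$, where $A\ne\emptyset$ and $\G_a=-1$ for $a\in A$.

Put $J=[5]\setminus(A\cup\{1\})$ and let $j\in J$. The members of $\cB$ separate $1$ from $j$, but separate no two elements of $J$. By \eqref{eq:typeII}, there is a null set $S$ consisting of $1$, $j$ and $r$ elements of $A$, with $0\le r\le3$. The equation
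\[
0=L_S=(1-r)\G_j+\tfrac12r(r-3)
\]
has a solution with $\G_j\ne0$ only for $r=2$, and then $\G_j=-1$. Therefore $\G=(1,-1,-1,-1,-1)$, which contradicts $T=0$.
\end{proof}

By Proposition \ref{prop:examples}(ii), the statement about $\cT(\G)$ fails for $n=6$.

\end{document}
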